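\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rd}{\,\mathrm{d}}

\title{Counting the bound states of the Fichera layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dauge, Lafranche and Ourmi\`eres-Bonafos proved that the essential spectrum of the Dirichlet Laplacian on the Fichera layer is the half-line starting at the first eigenvalue of the planar broken guide, and that only finitely many eigenvalues lie below it. We give a short proof of both statements. It rests on one explicit inequality, obtained from a sine series, which compares the energy in a truncated guide with the energy in its corner square. No information on the eigenvalues or eigenfunctions of truncated guides is needed. Keeping track of the constants, we also show that there is at most one eigenvalue below the essential spectrum. With the existence theorem of Bakharev and Nazarov, this confirms the numerical observation that there is exactly one.
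\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivations}
A quantum particle confined to a hard-wall layer can be trapped by the shape of the layer alone. A circular conical layer has infinitely many bound states \cite{ET}. Dauge, Lafranche and Ourmi\`eres-Bonafos \cite{DLO} found that the situation is different for the \emph{Fichera layer}, the region between the boundaries of two parallel octants: its edges lower the essential spectrum, and the number of bound states is finite.

Their proof slices the layer into planar broken guides of finite length $R$ and projects each slice on its ground state. This requires uniform decay estimates for these ground states, the exponential convergence of their eigenvalues, analyticity in $R$, and a bound on the derivative of the ground state with respect to $R$.

Bakharev and Nazarov \cite{BN} then determined the essential spectrum in all dimensions and proved that a bound state exists. The simplest proof of finiteness that we know, and the closest to ours, is due to Bakharev and Matveenko \cite{BM} and covers a class of polyhedral layers. It avoids differentiating in $R$. It still uses the exponential convergence of the eigenvalues of truncated guides, which is derived there from the decay of an eigenfunction, a cut-off argument and a uniform spectral gap. This is combined with a Hardy inequality on a cylinder along each edge and with compactness on a bounded part of the layer.

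In this note the spectral analysis of truncated guides is replaced by a single inequality, Lemma~\ref{lem:guide}. After it, the Cauchy--Schwarz inequality suffices to finish the proof.

\subsection{Main results}
The broken guide and the Fichera layer are
\begin{align*}
 \Gamma&=\{x\in\R^2:\ -1<\min\{x_1,x_2\}<0\},\\
 \Lambda&=\{x\in\R^3:\ -1<\min\{x_1,x_2,x_3\}<0\}.
\end{align*}
Let $\cL_\Gamma$ and $\cL_\Lambda$ be their positive Dirichlet Laplacians. We take for granted the following classical fact about the planar problem, which is also the starting point of \cite{DLO}.

\begin{theorem}[\cite{ESS}]\label{th:guide}
The bottom $\lambda_1(\Gamma)$ of the spectrum of $\cL_\Gamma$ is an eigenvalue, and $\lambda_1(\Gamma)<\pi^2$.
\end{theorem}

Our main purpose is to deduce from it the theorem of \cite{DLO}.

\begin{theorem}[{\cite[Theorem 1.2]{DLO}}]\label{th:main}
The operator $\cL_\Lambda$ has the following properties.
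\begin{enumerate}
\item[i)] Its essential spectrum is $[\lambda_1(\Gamma),+\infty)$.
\item[ii)] It has finitely many eigenvalues below $\lambda_1(\Gamma)$, counted with multiplicity.
\end{enumerate}
\end{theorem}

The constants in our proof are explicit, and they are good enough to give the exact count.

\begin{theorem}\label{th:one}
The operator $\cL_\Lambda$ has exactly one eigenvalue below $\lambda_1(\Gamma)$, and this eigenvalue is simple.
\end{theorem}

The existence part of Theorem~\ref{th:one} is the result of \cite{BN}. Uniqueness was observed numerically in \cite{DLO}, conjectured in \cite[Remark~1]{BN} and listed as open in \cite[Section~1]{BM}. We know of no earlier proof.

Several ingredients are borrowed. The slicing of the layer, the Weyl sequence and the symmetry argument of Section~\ref{sec:one} come from \cite{DLO}. The idea of confining the negative part of the energy to a fixed cylinder along each edge appears in \cite{BM}. Expansions in transverse modes are a standard tool for waveguides, see \cite{ESS,DNG,DLO}. The last step of the count is the argument behind Bargmann's bound \cite{Ba}, a bound also used in \cite{DLO}.

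\subsection{Notations}
We write
\[
 \lambda=\lambda_1(\Gamma),\qquad \omega=\sqrt{\pi^2-\lambda}>0,\qquad a=\lambda-\tfrac12\pi^2 .
\]
On a subset $O$ of $\R^2$ or $\R^3$, the energy is measured from the level $\lambda$:
\[
 \cE_O(u)=\int_O\big(|\nabla u|^2-\lambda|u|^2\big)\rd x .
\]
By the definition of $\lambda$,
\begin{equation}\label{eq:pos}
 \cE_\Gamma(w)\ge0\qquad\text{for all } w\in H^1_0(\Gamma).
\end{equation}
Let $\cI=(-1,0)$. The functions $s_k(x)=\sqrt2\sin(k\pi x)$, $k\ge1$, form an orthonormal basis of $L^2(\cI)$. For $R\ge0$ the truncated guide is
\[
 \Gamma_R=\{x\in\Gamma:\ \max\{x_1,x_2\}<R\}.
\]
Up to a null set, it is the union of the square $\Gamma_0=\cI^2$ and the two arms $(0,R)\times\cI$ and $\cI\times(0,R)$.

Finally, $\cH\subset H^1_0(\Lambda)$ is the spectral subspace of $\cL_\Lambda$ for the interval $[0,\lambda)$. By the spectral theorem,
\begin{equation}\label{eq:neg}
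 \cE_\Lambda(u)<0\qquad\text{for all } u\in\cH\setminus\{0\}.
\end{equation}

\subsection{Structure of the paper}
Section~\ref{sec:guide} contains the planar inequality, and Section~\ref{sec:finite} completes the proof of Theorem~\ref{th:main}. Section~\ref{sec:one} is needed only for Theorem~\ref{th:one}. Section~\ref{sec:conc} comments on the method and its scope.

\section{Truncated broken guides}\label{sec:guide}

For given values at its entrance, an arm of length $R$ carries at least the fraction $\tanh\omega R$ of the minimal energy of an infinite arm. Together with \eqref{eq:pos}, this gives the following estimate.

\begin{lemma}\label{lem:guide}
For all $w\in H^1_0(\Gamma)$ and $R>0$,
\begin{equation}\label{eq:guide}
 \cE_{\Gamma_R}(w)\ \ge\ (1-\tanh\omega R)\,\cE_{\Gamma_0}(w).
\end{equation}
\end{lemma}

\begin{proof}
For $\nu>0$ and $h\in H^1(0,R)$ we have
\begin{equation}\label{eq:tanh}
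 \int_0^R\big(|h'|^2+\nu^2|h|^2\big)\rd x\ \ge\ \nu\tanh(\nu R)\,|h(0)|^2 .
\end{equation}
Indeed, $p(x)=\nu\tanh(\nu(R-x))$ satisfies $p^2-p'=\nu^2$ and $p(R)=0$, so the difference of the two sides is $\int_0^R|h'+ph|^2\rd x$.

On the arm $(0,R)\times\cI$, write $w=\sum_k w_k(x_1)s_k(x_2)$. Set $\omega_k=\sqrt{k^2\pi^2-\lambda}$ and $\theta=\tanh\omega R$. Since $\omega_k\ge\omega$, inequality \eqref{eq:tanh} gives
\[
 \cE_{(0,R)\times\cI}(w)=\sum_{k\ge1}\int_0^R\big(|w_k'|^2+\omega_k^2|w_k|^2\big)\rd x_1
 \ \ge\ \theta\sum_{k\ge1}\omega_k|w_k(0)|^2 .
\]
In particular the last sum is finite. Hence the orthogonal series
\[
 \widetilde w=\sum_{k\ge1}w_k(0)\,e^{-\omega_kx_1}s_k(x_2)
\]
converges in $H^1((0,\infty)\times\cI)$, and $\cE_{(0,\infty)\times\cI}(\widetilde w)=\sum_k\omega_k|w_k(0)|^2$.

Define $\widetilde w$ in the same way on $\cI\times(0,\infty)$, and put $\widetilde w=w$ on $\Gamma_0$. The traces agree at the entrances of the arms and vanish on $\partial\Gamma$, so $\widetilde w\in H^1_0(\Gamma)$. Therefore
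\[
 \cE_{\Gamma_R}(w)\ \ge\ \cE_{\Gamma_0}(w)+\theta\,\cE_{\Gamma\setminus\Gamma_0}(\widetilde w)
 =(1-\theta)\,\cE_{\Gamma_0}(w)+\theta\,\cE_\Gamma(\widetilde w),
\]
and the last term is non-negative by \eqref{eq:pos}.
\end{proof}

On the square $\Gamma_0$ the variables separate. With Dirichlet conditions on the sides $x_1=-1$, $x_2=-1$ and Neumann conditions on the other two, the first eigenvalue is $\pi^2/2$, with normalized eigenfunction
\[
 \varphi(x_1,x_2)=2\cos\tfrac{\pi x_1}{2}\cos\tfrac{\pi x_2}{2}.
\]
All other eigenvalues are at least $5\pi^2/2>\lambda$. So every $w\in H^1(\Gamma_0)$ that vanishes on the two Dirichlet sides satisfies
\begin{equation}\label{eq:square}
 \cE_{\Gamma_0}(w)\ \ge\ -a\,\Big|\int_{\Gamma_0}w\varphi\rd x\Big|^2 .
\end{equation}

\section{Fichera layer: Essential spectrum and finiteness}\label{sec:finite}

\subsection{Spectrum above the threshold}\label{ss:weyl}
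Let $v$ be a normalized eigenfunction of $\cL_\Gamma$ for $\lambda$. Take $\xi\ge0$ and $\chi\in C_c^\infty(1,2)$ with $\|\chi\|_{L^2}=1$, and put $\chi_n(t)=n^{-1/2}\chi(t/n)$. Since $\Lambda\cap\{x_3>0\}=\Gamma\times(0,\infty)$, the functions
\[
 u_n(x)=v(x_1,x_2)\,e^{i\xi x_3}\chi_n(x_3),
\]
extended by zero, are unit vectors in the domain of $\cL_\Lambda$. They satisfy
\[
 \|(\cL_\Lambda-\lambda-\xi^2)u_n\|=\|\chi_n''+2i\xi\chi_n'\|_{L^2}\longrightarrow0 .
\]
Thus $[\lambda,\infty)$ lies in the spectrum. Having no isolated point, it lies in the essential spectrum.

\subsection{Reduction to one dimension}
The layer contains the square bar $\Gamma_0\times(-1,\infty)$. For $u\in H^1_0(\Lambda)$ set
\[
 f_3(t)=\int_{\Gamma_0}u(y,t)\,\varphi(y)\rd y,\qquad t>-1,
\]
and define $f_1$, $f_2$ in the same way along the other two axes. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
 |f_3'(t)|^2\le\int_{\Gamma_0}|\partial_3u(y,t)|^2\rd y,
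\end{equation}
and likewise without derivatives. So $u\mapsto f_j$ is bounded from $H^1_0(\Lambda)$ to $H^1_0(-1,\infty)$.

\begin{proposition}\label{prop:red}
For all $u\in H^1_0(\Lambda)$ we have $3\,\cE_\Lambda(u)\ge q(f_1)+q(f_2)+q(f_3)$, where
\[
 q(f)=\int_{-1}^0\big(|f'|^2-a|f|^2\big)\rd t
 +3\int_0^\infty\big(|f'|^2-a(1-\tanh\omega t)|f|^2\big)\rd t .
\]
\end{proposition}

\begin{proof}
By density we may assume $u\in C_c^\infty(\Lambda)$. Let $\Omega^j$ be the part of $\Lambda$ where $x_j$ is positive and larger than the other two coordinates. Up to a null set, $\Lambda$ is the disjoint union of the cube $\cI^3$ and of $\Omega^1$, $\Omega^2$, $\Omega^3$.

The section of $\Omega^3$ at height $x_3=t>0$ is $\Gamma_t\supset\Gamma_0$, and $u(\cdot,t)\in H^1_0(\Gamma)$. By \eqref{eq:cs}, \eqref{eq:guide} and \eqref{eq:square},
\begin{align*}
 \cE_{\Omega^3}(u)&=\int_0^\infty\Big(\int_{\Gamma_t}|\partial_3u|^2\rd y+\cE_{\Gamma_t}\big(u(\cdot,t)\big)\Big)\rd t\\
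 &\ge\int_0^\infty\big(|f_3'|^2-a(1-\tanh\omega t)|f_3|^2\big)\rd t .
\end{align*}
The sections of the cube are all equal to $\Gamma_0$, so \eqref{eq:cs} and \eqref{eq:square} give
\[
 \cE_{\cI^3}(u)\ge\int_{-1}^0\big(|f_3'|^2-a|f_3|^2\big)\rd t .
\]
Hence $\cE_{\cI^3}(u)+3\,\cE_{\Omega^j}(u)\ge q(f_j)$ for $j=3$, and in the same way for $j=1,2$. Add the three inequalities.
\end{proof}

\subsection{Spectrum below the threshold}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $a<5$ and $0<1-\tanh s\le2e^{-2s}$, we have
\[
 q(f)\ge\int_{-1}^\infty\big(|f'|^2-W|f|^2\big)\rd t,\qquad W(t)=30\,e^{-2\omega t}.
\]
The function $(t+1)W(t)$ is integrable on $(-1,\infty)$. Choose $-1=t_0<t_1<\dots<t_N<t_{N+1}=\infty$ so that its integral over each interval $J_i=(t_i,t_{i+1})$ is at most $1$. If $f\in H^1_0(-1,\infty)$ vanishes at $t_1,\dots,t_N$, then Cauchy--Schwarz gives
\[
 |f(t)|^2\le(t+1)\int_{J_i}|f'|^2\quad\text{for } t\in J_i,
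 \qquad\text{so}\qquad \int_{J_i}W|f|^2\le\int_{J_i}|f'|^2 .
\]
Summing over $i$, we obtain $q(f)\ge0$.

By Proposition~\ref{prop:red}, $\cE_\Lambda(u)\ge0$ whenever the $3N$ numbers $f_j(t_i)$, $1\le j\le3$, $1\le i\le N$, all vanish. In view of \eqref{eq:neg}, the linear map $u\mapsto(f_j(t_i))_{j,i}$ is injective on $\cH$, and $\dim\cH\le3N$. So the spectrum below $\lambda$ consists of finitely many eigenvalues of finite multiplicity. Together with Section~\ref{ss:weyl}, this proves i) and ii).
\end{proof}

\section{Fichera layer: Uniqueness of the bound state}\label{sec:one}

We now reduce the $3N$ conditions to a single one. This requires a quantitative form of the inequality $\lambda<\pi^2$.

\subsection{An upper bound for the threshold}
Numerically $\lambda\simeq0.929\,\pi^2$, see \cite{DLO}. A trial function with two transverse modes, in the spirit of the mode matching of \cite{ESS}, gives a bound that can be checked by hand.

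\begin{lemma}\label{lem:upper}
We have $\lambda<0.94\,\pi^2$.
\end{lemma}

\begin{proof}
Let $\mu=0.94\,\pi^2$ and $b(u,v)=\int_\Gamma(\nabla u\cdot\nabla v-\mu uv)\rd x$. For $k=1,2$ put $\nu_k=\sqrt{k^2\pi^2-\mu}$ and
\[
 g_k(x)=\frac{\sinh(\nu_k(x+1))}{\sinh\nu_k}\quad(-1<x\le0),\qquad g_k(x)=e^{-\nu_kx}\quad(x>0).
\]
Let $\psi_k=g_k(x_1)s_k(x_2)$ on $(-1,\infty)\times\cI$, extended by zero, and let $\psi_k^*(x_1,x_2)=\psi_k(x_2,x_1)$. These functions belong to $H^1_0(\Gamma)$, and
\[
 b(\psi_j,\psi_k)=\delta_{jk}\int_{-1}^\infty\big(g_k'^{\,2}+\nu_k^2g_k^2\big)\rd x=\delta_{jk}\,\nu_k(1+\coth\nu_k).
\]
Only the square $\Gamma_0$ contributes to $b(\psi_j,\psi_k^*)$. There $(\Delta+\mu)\psi_j=0$, and $\psi_k^*$ vanishes on all sides except $x_2=0$. Green's formula gives $b(\psi_j,\psi_k^*)=s_j'(0)\int_\cI g_js_k$. Moreover,
\[
 (\nu_j^2+k^2\pi^2)\int_\cI g_js_k=\int_\cI(g_j''s_k-g_js_k'')=-s_k'(0)=-\sqrt2\,k\pi .
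\]
With $\Psi_k=\psi_k+\psi_k^*$ we therefore get
\[
 M_{jk}:=\tfrac12\,b(\Psi_j,\Psi_k)=\delta_{jk}\,\nu_k(1+\coth\nu_k)-\frac{2jk}{j^2+k^2-0.94}.
\]
We have $\nu_1<0.77$ and $\nu_1\coth\nu_1\le1+\nu_1^2/3<1.2$. Also $5<\nu_2<5.5$, so $\coth\nu_2<1.001$. It follows that
\[
 M_{11}<1.97-\tfrac{2}{1.06}<0.09,\qquad
 M_{12}=-\tfrac{4}{4.06}<-0.98,\qquad
 M_{22}<11.01-\tfrac{8}{7.06}<10 .
\]
For $\Psi=\Psi_1+\frac1{10}\Psi_2$ this gives $\frac12b(\Psi,\Psi)<0.09-0.196+0.1<0$. Hence $\lambda<\mu$.
\end{proof}

\subsection{A single vanishing condition}

\begin{lemma}\label{lem:point}
Let $\tau=5/8$. If $f\in H^1_0(-1,\infty)$ and $f(\tau)=0$, then $q(f)\ge0$.
\end{lemma}

\begin{proof}
Put $\kappa=2\pi/3$. Lemma~\ref{lem:upper} gives
\begin{equation}\label{eq:const}
 a<0.44\,\pi^2<\kappa^2,\qquad \omega^2>0.06\,\pi^2,\qquad \omega>0.768 .
\end{equation}
We show that both $(-1,\tau)$ and $(\tau,\infty)$ make a non-negative contribution to $q(f)$.

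If $0<\kappa\ell<\pi$ and $h\in H^1(0,\ell)$ vanishes at $0$, then
\[
 \int_0^\ell\big(|h'|^2-\kappa^2|h|^2\big)\rd x\ \ge\ \kappa\cot(\kappa\ell)\,|h(\ell)|^2 .
\]
Indeed, the difference of the two sides is $\int_0^\ell|h'-\kappa\cot(\kappa x)h|^2\rd x$; there is no boundary term at $0$ because $|h(x)|^2=o(x)$. Apply this to $h(x)=f(x-1)$ with $\ell=1$, and to $h(x)=f(\tau-x)$ with $\ell=\tau$. By \eqref{eq:const}, the contribution of $(-1,\tau)$ is at least
\[
 \kappa\Big(\cot\frac{2\pi}3+3\cot\frac{5\pi}{12}\Big)|f(0)|^2
 =\kappa\Big(6-\frac{10}{\sqrt3}\Big)|f(0)|^2\ \ge\ 0 .
\]

On $(\tau,\infty)$ we may assume by density that $f\in C_c^\infty(\tau,\infty)$. Set $r=e^{-\omega(t-\tau)}$ and regard $F(r)=f(t)$ as a radial function on the unit disk. The first Dirichlet eigenvalue of the disk is $j_{0,1}^2$, where $j_{0,1}>2.4$ is the first positive zero of the Bessel function $J_0$. Hence
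\[
 \int_\tau^\infty|f'|^2\rd t=\omega\int_0^1|F'|^2\,r\rd r
 \ \ge\ 5.76\,\omega\int_0^1|F|^2\,r\rd r=5.76\,\omega^2\int_\tau^\infty r^2|f|^2\rd t .
\]
On the other hand, \eqref{eq:const} gives $e^{2\omega\tau}>e^{0.96}>2.6$, and so
\[
 a(1-\tanh\omega t)\le0.88\,\pi^2e^{-2\omega\tau}r^2
 \le\frac{0.88}{0.06\cdot2.6}\,\omega^2r^2<5.7\,\omega^2r^2 .
\]
Thus the contribution of $(\tau,\infty)$ is non-negative as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
By Theorem~\ref{th:main}, $\cH$ is spanned by finitely many eigenfunctions. We first check, as in \cite{DLO}, that they are symmetric. Let $u$ be one of them and put
\[
 u_-(x)=u(x_1,x_2,x_3)-u(x_1,x_3,x_2).
\]
Then $u_-\in\cH$, and its restriction to $D=\Lambda\cap\{x_2<x_3\}$ lies in $H^1_0(D)$. On $D$ we have $\min\{x_1,x_2,x_3\}=\min\{x_1,x_2\}$, so $D\subset\Gamma\times\R$. Extend this restriction by zero and apply \eqref{eq:pos} at each height $x_3$. This gives $\cE_\Lambda(u_-)=2\,\cE_D(u_-)\ge0$, and $u_-=0$ by \eqref{eq:neg}. The other two transpositions of coordinates are treated in the same way.

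Consequently $f_1=f_2=f_3$ for every $u\in\cH$, and Proposition~\ref{prop:red} becomes $\cE_\Lambda(u)\ge q(f_3)$. By Lemma~\ref{lem:point} and \eqref{eq:neg}, the linear form $u\mapsto f_3(5/8)$ is injective on $\cH$. So $\dim\cH\le1$.

Finally, Bakharev and Nazarov \cite[Theorems 1 and 2]{BN} proved that the bottom of the spectrum of $\cL_\Lambda$ is strictly smaller than $\lambda_1(\Gamma)$. (Their domains have width $2$ and differ from ours by a similarity.) So $\dim\cH=1$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Inequality \eqref{eq:guide} says that the energy lost by truncating the guide is exponentially small, and that this loss can be charged to a square which does not depend on $R$. The second property allows us to project on the fixed function $\varphi$. This is why neither ground states depending on $R$ nor cut-off functions appear in the lower bound, and why its constants remain good enough to count the bound states exactly.

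The uniqueness proof uses the symmetry of $\Lambda$ and a numerical bound on $\lambda_1(\Gamma)$. The conjecture of \cite{BN} also concerns crosses and higher dimensions, and these cases are not treated here.

\begin{thebibliography}{9}

\bibitem{BM}
{\sc F.~L. Bakharev and S.~G. Matveenko}, {\em Spectra of the Dirichlet Laplacian in 3-dimensional polyhedral layers}, St. Petersburg Math. J., 35 (2024), pp.~597--610. arXiv:2304.10575.

\bibitem{BN}
{\sc F.~L. Bakharev and A.~I. Nazarov}, {\em Existence of the discrete spectrum in the Fichera layers and crosses of arbitrary dimension}, J. Funct. Anal., 281 (2021), 109071. Statements are numbered as in arXiv:2006.12045.

\bibitem{Ba}
{\sc V.~Bargmann}, {\em On the number of bound states in a central field of force}, Proc. Nat. Acad. Sci. U.S.A., 38 (1952), pp.~961--966.

\bibitem{DLO}
{\sc M.~Dauge, Y.~Lafranche, and T.~Ourmi\`eres-Bonafos}, {\em Dirichlet spectrum of the Fichera layer}, Integral Equations Operator Theory, 90 (2018). arXiv:1711.08439.

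\bibitem{DNG}
{\sc A.~L. Delitsyn, B.~T. Nguyen, and D.~S. Grebenkov}, {\em Trapped modes in finite quantum waveguides}, Eur. Phys. J. B, 85 (2012), 176.

\bibitem{ESS}
{\sc P.~Exner, P.~\v{S}eba, and P.~\v{S}\v{t}ov\'{\i}\v{c}ek}, {\em On existence of a bound state in an L-shaped waveguide}, Czechoslovak J. Phys. B, 39 (1989), pp.~1181--1191.

\bibitem{ET}
{\sc P.~Exner and M.~Tater}, {\em Spectrum of Dirichlet Laplacian in a conical layer}, J. Phys. A, 43 (2010), 474023.

\end{thebibliography}

\end{document}
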